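\documentclass[]{article}
\usepackage{amsfonts,amsmath,amsthm}

\title{Covers of Elliptic Curves and the Slopes of Their Irreducible Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\maketitle

\begin{abstract}
The degree $d$, genus $g$ covers of elliptic curves with one branch point and a fixed ramification type form a curve $Y$ mapping to $\Mbar_g$, whose slope was computed by D.~Chen. We prove that if there are at least two simple ramification points, then most covers lie on irreducible components that have nearly this slope. For prime $d$, the variance of the slopes of the components, weighted by degree, is $O(g^2/d)$ with an absolute constant. The same holds for every $d$ after discarding certain imprimitive covers. The order $1/d$ is attained in genus $3$. We also prove that the Hurwitz space of $S_d$-covers of an elliptic curve, with one cycle of length less than $d$ over each branch point, is irreducible as soon as two of the branch points are simple.
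\end{abstract}

\tableofcontents

\section{Introduction}

Let $\lambda$ and $\delta$ be the Hodge class and the total boundary class on $\Mbar_g$. The slope of a curve $Z$ in $\Mbar_g$ is $s(Z)=Z\cdot\delta/Z\cdot\lambda$. If $Z$ is irreducible and meets $\mathcal M_g$, then an effective divisor that does not contain $Z$ has slope at least $s(Z)$. With this application in mind, Chen \cite{Ch1} computed the slopes of families of covers of elliptic curves. Bakker and Grushevsky \cite{BG} have since shown by other methods that the minimal slope of an effective divisor has order $(\log g)^{-2}$. Chen's families have meanwhile become important in their own right. Their components are the arithmetic Teichm\"uller curves, and their slopes determine Siegel--Veech constants and sums of Lyapunov exponents, cf.\ \cite{Ch2}, \cite{EKZ}.

Let us recall the construction. Fix a conjugacy class $\sigma$ of $S_d$ whose nontrivial cycles have lengths $l_1\geq\dots\geq l_k\geq2$, with $\sum(l_i-1)=2g-2>0$. Put
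$$n=\sum_{i=1}^k l_i\leq 4g-4,\qquad K=\sum_{i=1}^k\Big(l_i-\frac1{l_i}\Big)\geq\frac{3n}4 .$$
A connected cover with one branch point of type $\sigma$ is a transitive pair $(\alpha,\beta)$ in $S_d$ with $[\alpha,\beta]\in\sigma$, up to conjugation. As the target moves in a pencil of plane cubics, these covers sweep out a curve $Y=Y_{g,d,\sigma}$. Its irreducible components correspond to the orbits of the two moves $(\alpha,\beta)\mapsto(\alpha,\alpha\beta)$ and $(\alpha,\beta)\mapsto(\alpha\beta,\beta)$.

For a permutation $\beta$ with $a_i$ cycles of length $i$, let $f(\beta)=\sum a_i/i$. For a union $Z$ of components, define sums over its pairs
$$N_Z=\sum\frac1{|\Aut(\alpha,\beta)|},\qquad M_Z=\sum\frac{f(\beta)}{|\Aut(\alpha,\beta)|}.$$
We give each component the corresponding weight $1/|\Aut|$ when computing slopes. For prime $d$ all these weights are $1$. The main formula of \cite{Ch1} is
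\begin{equation}\label{chen}
s(Z)=\frac{12M_Z}{M_Z+KN_Z/12}.
\end{equation}

For the whole curve $Y$, the two sums can be expressed by characters of $S_d$. Their generating functions are quasimodular forms, cf.\ \cite{EO}, \cite{CMZ}, and the large genus behavior of the limit $d\to\infty$ is known, cf.\ \cite{Ag}, \cite{CMSZ}. These methods do not separate the components of $Y$, for which (\ref{chen}) requires listing an orbit.

\begin{question}
How close are the slopes of the irreducible components of $Y$ to the slope of $Y$?
\end{question}

In several strata of low genus all Teichm\"uller curves have the same slope, but in general they do not, cf.\ \cite{CM}, \cite{NV}. For fixed $g$ there is a qualitative answer. By the equidistribution theorem of Eskin, Mirzakhani and Mohammadi \cite{EMM} and the continuity theorem of Dozier \cite{Do}, the Teichm\"uller curves whose slope differs by more than a fixed $\varepsilon$ from that of their stratum component lie in finitely many proper invariant subvarieties. That argument gives no rate at which $\varepsilon$ may decrease with $d$, and it does not allow $g$ to vary. Our result does both.

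Let $Y^*$ be the union of the components on which $\alpha$, $\beta$ and the individual cycles of $[\alpha,\beta]$ together generate $S_d$. Suppose that $\sigma$ has a cycle of length $2$. A primitive group containing a transposition is $S_d$, so $Y^*$ contains every cover with primitive monodromy. In particular $Y^*=Y$ for prime $d$.

\begin{theorem}\label{main}
Suppose that $\sigma$ has at least two cycles of length $2$. For all $g$ and $d$ with $Y^*$ nonempty,
$$\frac1{N_{Y^*}}\sum_{Z}N_Z\big(s(Z)-s(Y^*)\big)^2\leq 2^{21}\,\frac{g^2}{d},$$
where $Z$ runs over the irreducible components of $Y^*$. If $d\geq2n^2$, the right side can be replaced by $2^{17}(l_2^2+\dots+l_k^2)/d$.
\end{theorem}

\begin{remark}
Thus every component that carries a proportion $\theta$ of the covers has slope $s(Y^*)+O(g/\sqrt{\theta d})$. Also, all but a proportion $d^{-2\varepsilon}$ of the covers lie on components of slope $s(Y^*)+O(g\,d^{-1/2+\varepsilon})$.
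\end{remark}

The union of the curves $Y$ over all $d$ is Zariski dense in $\Mbar_g$ exactly when $k\geq g-1$, cf.\ \cite[\S2.3]{Ch1}. This inequality says $\sum(l_i-3)\leq0$. So Theorem \ref{main} applies to every dense type except $(3,\dots,3)$ and $(4,3,\dots,3,2)$. The power of $d$ in the theorem cannot be improved.

\begin{theorem}\label{sharp}
For $g=3$ and $\sigma=(2^41^{d-8})$, the variance in Theorem \ref{main} is at least $c/d$ for all large primes $d$, with $c>0$.
\end{theorem}

To prove Theorem \ref{main}, we give each ramification point its own branch point, one at a time. At each step the old families become disjoint curves of negative self-intersection on a surface, and the Hodge index theorem bounds the variance of their intersections with $\delta$. At the end we need to know that all of $Y^*$ lies in one Hurwitz space.

\begin{theorem}\label{irr}
Let $E$ be an elliptic curve and let $2\leq l_1,\dots,l_k<d$, with at least two $l_i$ equal to $2$. Consider the degree $d$ covers of $E$ with $k$ ordered branch points, local monodromy an $l_i$-cycle at the $i$-th point, and monodromy group $S_d$. Their Hurwitz space is irreducible or empty.
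\end{theorem}

When all $l_i=2$, this is the theorem of Gabai and Kazez \cite{GK}, see also \cite{Bu}, and we use it to start an induction. Kanev \cite{Ka} allows one arbitrary special fiber, but requires $2d-2$ simple branch points. Covers of $\mathbb P^1$ with one cycle over each branch point were studied in \cite{LO}. Applying the Hodge index theorem to the ramification curves of a cover of surfaces is a known device; compare Kulikov's work on the Chisini conjecture \cite{Ku}.

Theorem \ref{main} has two limitations. It gives no information when $d=O(g^2)$. Also, we do not treat the types with fewer than two simple ramification points, for some of which the conclusion is false.

In section 2 we prove Theorem \ref{main} assuming Theorem \ref{irr}. In section 3 we prove Theorem \ref{irr}. Section 4 contains examples, including the proof of Theorem \ref{sharp}.

\section{The Global Geometry of the Hurwitz Space}

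Fix points $p_1,\dots,p_k$ in a disc on a torus $E$. A degree $d$ cover branched only over these points is a tuple
$$(\alpha,\beta;\gamma_1,\dots,\gamma_k),\qquad[\alpha,\beta]=\gamma_1\cdots\gamma_k,$$
in $S_d$, up to conjugation. We write $A_i$ for the support of $\gamma_i$. The pure mapping class group $G$ of $(E;p_1,\dots,p_k)$ acts on these tuples. For real functions on a finite set we put $\langle u,v\rangle=\sum uv$ and $\|u\|^2=\langle u,u\rangle$.

\subsection{Intersection Numbers}

Let $\varphi:S\to\Sigma$ be a finite map from an irreducible normal surface onto a smooth projective surface, unramified outside a curve $R$. Let $C$ be a component of $R$ along which $R$ has at worst nodes. Each sheet of $\varphi$ near a general point of $C$ tends to one component of $\varphi^{-1}(C)$. Let $u$ be a function on the sheets that depends only on this component. Equivalently, $u$ is invariant under the monodromy along and around $C$. We denote by $C[u]$ the divisor obtained from $\varphi^*C$ by multiplying each component by its value of $u$.

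\begin{lemma}\label{calc}
The divisors $C[u]$ are $\mathbb R$-Cartier, and the following hold.
\begin{enumerate}
\item A crossing of two different curves $C,C'$ contributes $\langle u,v\rangle$ to $C[u]\cdot C'[v]$, the sum being over the sheets near the crossing.
\item If $C$ is smooth, then $C[u]\cdot C[v]=C^2\langle u,v\rangle$.
\item If $C$ has one node and $C^2=0$, then $C[u]^2=-\|u'-u''\|^2$, where $u',u''$ are the functions on the sheets near the node given by the two branches.
\end{enumerate}
\end{lemma}

\begin{proof}
The local fundamental group of $\Sigma\setminus R$ at a point of $C$ is abelian. Hence at each point of $S$ above it, the preimage of each branch of $R$ is locally irreducible. So $C[u]$ is locally a real combination of pullbacks of branches. The pullbacks of two transverse branches meet with multiplicity equal to the local degree of $\varphi$, which gives (1). If $C$ is smooth, the components of $\varphi^{-1}(C)$ are disjoint, and (2) follows from the projection formula.

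For (3), let $C_a=C[1_{u=a}]$. Then $C_a\cdot\sum_bC_b=0$, so
$$C[u]^2=-\sum_{a<b}(a-b)^2\,C_a\cdot C_b.$$
For $a\neq b$ these divisors meet only over the node, and $C_a\cdot C_b$ is the number of sheets with $\{u',u''\}=\{a,b\}$.
\end{proof}

We use the Hodge index theorem in two forms. Both hold for $\mathbb R$-Cartier divisors on $S$, by pulling back to a resolution.
\begin{itemize}
\item[(H1)] If $F$ is a fiber of a map from $S$ onto a curve, the intersection form is negative semidefinite on $F^\perp$.
\item[(H2)] Two divisors with positive squares cannot be orthogonal.
\end{itemize}

\subsection{Collisions}

Our first estimate says that, on average, the supports of the $\gamma_i$ overlap at most twice as much as independent random subsets would.

\begin{lemma}\label{coll}
Let $O$ be a $G$-orbit of connected covers, with $|A_i|=n_i$. For each $j$,
$$\frac1{|O|}\sum_O\ \sum_{i\neq j}|A_i\cap A_j|\leq\frac{2n_j}{d}\sum_{i\neq j}n_i .$$
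\end{lemma}

\begin{proof}
It suffices to prove this with $O$ replaced by one orbit of the motions of $p_j$. Such motions relate any two embedded arcs from $p_j$ to $p_i$, so the sum does not depend on the arcs used to compare $A_i$ and $A_j$.

Let $x$ be the position of $p_j$, and let $y$ be another point of $E$. Consider the pairs consisting of a cover in this orbit and a marked point above $y$. They form a finite unramified cover of the complement in $E\times E$ of the diagonal $\Delta$ and the curves $V_i=\{x=p_i\}$, $W_i=\{y=p_i\}$, $i\neq j$. It is connected, because $O$ is one orbit and each of its covers is connected.

Let $\Sigma$ be the blow-up at the points $(p_i,p_i)$, with exceptional curves $P_i$, and let $S$ be the normalization of $\Sigma$ in this cover. We keep the same names for strict transforms. Then $\Delta^2=-(k-1)$ and $W_i^2=P_i^2=-1$. The curve $P_i$ meets each of $\Delta$ and $W_i$ once, and there are no other intersections among $\Delta$, the $W_i$ and the $P_i$.

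Define functions of the marked point by
$$u=1_{A_j}-\frac{n_j}d,\qquad v_i=1_{A_i}-\frac{n_i}d,\qquad w_i=1_{A_i\cup A_j}-\frac{n_i+n_j}d .$$
The first two record whether it tends to a ramification point as $y\to x$, respectively as $y\to p_i$. The third records whether it lies in a ramified component over a small disc containing $p_i,x,y$. So we can form
$$D=\Delta[u]+\sum_{i\neq j}\big(W_i[v_i]+P_i[w_i]\big).$$
Since $u$ and the $v_i$ have sum zero, $D$ is orthogonal to the fiber over $\{x\}\times E$. By (H1) and Lemma \ref{calc},
$$0\geq D^2=\sum_{i\neq j}\big(2\langle u,v_i\rangle-\|u+v_i-w_i\|^2\big).$$
Now $u+v_i-w_i=1_{A_i\cap A_j}$. Up to the order of the automorphism group, which is constant on $O$, the $i$-th term is therefore
$$\sum_O\Big(|A_i\cap A_j|-\frac{2n_in_j}{d}\Big).$$
\end{proof}

Summing over $j$, we obtain for $\sum n_i=n$:
\begin{equation}\label{disjoint}
\text{the $A_i$ are pairwise disjoint for at least }\Big(1-\frac{n^2}d\Big)|O|\text{ tuples in }O.
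\end{equation}

\subsection{Slope}

Choose nested discs $U_1\subset\dots\subset U_k$, with $U_j$ containing exactly $p_1,\dots,p_j$, and take the loops $\alpha,\beta$ outside $U_k$. Let $G_j\subset G$ be the group of classes that are the identity on $U_j$. Then $G_1=G$, and $G_k$ is generated by the twists along $\alpha$ and $\beta$. Let $\Pi_j$ denote averaging over $G_j$-orbits.

For a nonseparating simple closed curve $c$, let $f_c$ be the value of $f$ on the monodromy along $c$. We write $f=f_\beta$. Let $\nabla_jf=f_c-f_{c'}$, where $c,c'$ are nonseparating and bound an annulus containing $p_j$ and no other branch point. The norm of $\nabla_jf$ on a $G$-orbit does not depend on the annulus.

\begin{proposition}\label{var}
On every $G$-orbit of covers,
$$\|\Pi_kf-\Pi_1f\|^2\leq\frac1{12}\sum_{j=2}^k\|\nabla_jf\|^2 .$$
\end{proposition}

\begin{proof}
The functions $\Pi_jf-\Pi_{j-1}f$ are mutually orthogonal. So fix $j$, put $u=\Pi_jf-\Pi_{j-1}f$, and choose the annulus for $\nabla_jf$ disjoint from $U_{j-1}$. It suffices to prove $12\|u\|^2\leq\|\nabla_jf\|^2$ on each $G_{j-1}$-orbit $O$.

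The twist around $\partial U_{j-1}$ is central in $G_{j-1}$. Its orbits in $O$ have equal size, and it preserves $f$, $u$ and $\nabla_jf$. We replace $O$ by the quotient by this twist. The pure mapping class group of the torus with marked points $0,p_j,\dots,p_k$ then acts transitively on $O$, where $0$ is the collapsed disc $U_{j-1}$.

First we construct a surface. Let $\mathcal E\to\mathbb P^1$ be the blow-up of the plane at the base points of a general pencil of cubics. Take an exceptional curve $\Gamma$ as the zero section. Consider the space of smooth fibers together with distinct nonzero points $p_j,\dots,p_k$. Its fundamental group surjects onto the mapping class group above. Indeed, the monodromy of the pencil is $SL_2(\mathbb Z)$, cf.\ \cite[\S2.2]{Ch1}, and the kernel of the map to $SL_2(\mathbb Z)$ consists of motions of the points. Hence $O$ defines an irreducible unramified cover of this space.

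Now require each of $p_{j+1},\dots,p_k$ to lie on its own general line in the plane. At each step the point in question varies dominantly in the plane, so the cover remains irreducible by Bertini's theorem. Let $B$ be the normalized fiber product of these lines over $\mathbb P^1$, with $B=\mathbb P^1$ if $j=k$. Let $\chi$ be the degree of $B\to\mathbb P^1$.

The lines miss the base points and cross the nodal cubics transversally at distinct smooth points. So $\Sigma=\mathcal E\times_{\mathbb P^1}B$ is smooth, has $12\chi$ nodal fibers, and $\Gamma^2=-\chi$ on it. Normalizing $\Sigma$ in our cover gives an irreducible surface $S\to\Sigma$ with set of sheets $O$. The branch curve is contained in the union of $\Gamma$, finitely many fibers, and the sections $p_{j+1},\dots,p_k$. These sections are disjoint from $\Gamma$. Thus Lemma \ref{calc} applies to $\Gamma$ and to the nodal fibers.

Near $\Gamma$, the point $p_j$ stays close to $0$, so the monodromy lies in the image of $G_j$. Hence $\Gamma[u]$ is defined. Near a smooth point of a nodal fiber $C$, the vanishing cycle is a well defined curve $c$ on the marked torus. Put $D=\sum_CC[f_c]$, summed over the nodal fibers. We claim that
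\begin{equation}\label{three}
\Gamma[u]^2=-\chi\|u\|^2,\qquad \Gamma[u]\cdot D=12\chi\langle u,f\rangle,\qquad D^2=-12\chi\|\nabla_jf\|^2 .
\end{equation}
The first equality is Lemma \ref{calc}(2). At a point of $\Gamma\cap C$, the vanishing cycle is disjoint from $U_j$, so an element of $G_j$ carries it to $\beta$. Since $u$ is $G_j$-invariant, this point contributes $\langle u,f\rangle$. Near the node of $C$, the point $p_j$ lies in the vanishing annulus, and the two branches of $C$ correspond to the vanishing cycles on its two sides. So Lemma \ref{calc}(3) gives the last equality.

Both $\Gamma[u]$ and $D$ are orthogonal to a fiber, since $u$ has sum zero on $O$ and $D$ is vertical. By (H1) and the Cauchy--Schwarz inequality,
$$12\langle u,f\rangle^2\leq\|u\|^2\,\|\nabla_jf\|^2 .$$
Finally, $\langle u,f\rangle=\|u\|^2$.
\end{proof}

We bound the right side of Proposition \ref{var} by using that $\lambda$ is nef.

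\begin{lemma}\label{energy}
Let $O$ be a $G$-orbit of connected covers in which each $\gamma_i$ is an $l_i$-cycle, and let $n=\sum l_i$. Then
$$\|\nabla_jf\|^2\leq\frac{18\,n^2l_j^2}{d}\,|O| .$$
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_j$ and $l=l_j$. Multiplying a permutation by an $l$-cycle removes at most $l$ cycles and creates at most $l$ cycles. So it changes $f$ by at most $l$. In particular $|\nabla_jf|\leq l$.

Collapse a disc containing all the branch points other than $p_j$. We get a cover with two branch points and local monodromies $\pi,\gamma$, where $\pi$ is a product of the remaining cycles. If these cycles are disjoint, the new cover is still connected. By (\ref{disjoint}), the tuples that give disconnected covers contribute at most $l^2n^2|O|/d$. The connected covers occur with equal multiplicities along each orbit of the mapping class group of the twice marked torus. So it suffices to prove the bound with $17$ in place of $18$ on one such orbit $O'$.

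Let $S\to\mathcal E$ be the surface constructed above for $O'$, with $j=k=2$ and $\chi=1$. Let $F$ be the fiber class. The surface $\mathcal E$ carries a family of stable $2$-pointed curves of genus one, with
$$\lambda=F,\qquad\delta=12F+\Gamma,\qquad\psi_1=\psi_2=F+\Gamma .$$
For the class $\kappa$ defined by the logarithmic dualizing sheaf, Mumford's relation $\kappa=12\lambda-\delta+\sum\psi_i$ gives $\kappa=2F+\Gamma$.

The space of admissible covers is finite over $\Mbar_{1,2}$, so $S$ maps to it. We mark all preimages of the two branch points, making a finite base change for the computation. The logarithmic dualizing sheaf of the cover is a pullback, so its class $\kappa$ is $d(2F+\Gamma)$. A marked point or node of ramification index $r$ contributes $1/r$ times the corresponding $\psi$ or boundary class of the target. Mumford's relation for the covering curves therefore reads
$$12\lambda=D+\Gamma[\epsilon]+K'F,$$
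where
$$\epsilon=d-f(\pi)-f(\gamma)+f(\pi\gamma),\qquad K'=2d-f(\pi)-f(\gamma).$$
Formulas of this type are well known, cf.\ \cite{KKZ}, \cite[\S4]{CMZ}. Here $0\leq K'\leq n$ and $|\epsilon|\leq2l$. Moreover, $\epsilon=0$ when $\pi$ and $\gamma$ have disjoint supports. By Lemma \ref{coll},
$$\sum_{O'}|\epsilon|\leq\frac{4l^2n}{d}\,|O'| .$$
The first two formulas in (\ref{three}) hold for any $G_2$-invariant function, in particular for $\epsilon$. So $\lambda^2\geq0$ gives
$$12\|\nabla_2f\|^2\leq24\langle\Pi_2f,\epsilon\rangle+2K'\langle1,\epsilon\rangle-\|\epsilon\|^2 .$$

It remains to bound $\Pi_2f$. The cover $(\alpha,\beta)$ has at most $l$ connected components, since $\alpha,\beta,\gamma$ generate a transitive group. An unramified component contributes $1$ to $\Pi_2f$, because $\delta=12\lambda$ in genus one and isogenies preserve $\deg\lambda$. A ramified component moves in a family of slope at most $10$, by the Cornalba--Harris inequality $s\leq8+4/g$ \cite{CH}. By (\ref{chen}), it contributes at most $5/12$ times its number of ramified sheets. Hence $0\leq\Pi_2f\leq l+5n/12\leq2n$, and
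$$12\|\nabla_2f\|^2\leq50n\sum_{O'}|\epsilon|\leq\frac{200\,n^2l^2}{d}\,|O'| .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $d\geq2n^2$. Let $O$ be the set of tuples generating $S_d$ in which $\gamma_i$ is an $l_i$-cycle. By Theorem \ref{irr}, it is a single $G$-orbit, so $\Pi_1f$ is a constant $\bar f$. Let $O^0$ be the subset on which the $\gamma_i$ are disjoint. By (\ref{disjoint}), $|O|\leq2|O^0|$.

Forgetting the $\gamma_i$ maps $O^0$ onto the set of pairs in $Y^*$. The fiber over $(\alpha,\beta)$ has $m/|\Aut(\alpha,\beta)|$ elements, where $m$ is the number of ways to order the nontrivial cycles of equal lengths. On the tuples over a component $Z$ we have $\Pi_kf=M_Z/N_Z$. By Proposition \ref{var} and Lemma \ref{energy},
$$\sum_ZN_Z\Big(\frac{M_Z}{N_Z}-\bar f\Big)^2\leq\frac1m\|\Pi_kf-\Pi_1f\|^2\leq\frac{3n^2}{d}\Big(\sum_{j=2}^kl_j^2\Big)N_{Y^*}.$$
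The left side does not increase if we replace $\bar f$ by the mean $M_{Y^*}/N_{Y^*}$.

By (\ref{chen}), the slope is $144x/(K+12x)$ at $x=M_Z/N_Z$. For $x\geq0$, the derivative of this function is at most $144/K\leq192/n$. Since $3\cdot192^2<2^{17}$, we obtain the second assertion. It implies the first, because $\sum l_j^2\leq n^2\leq16g^2$. For $d<2n^2$ the first assertion is immediate, since all slopes lie in $[0,12]$.
\end{proof}

\section{Monodromy of the Hurwitz Space}

In this section we prove Theorem \ref{irr}. Two covers are \emph{equivalent} if they are related by a motion of the ordered branch points on $E$. We reorder the factors of $\gamma_1\cdots\gamma_k$ by braids whenever convenient. A cover is \emph{full} if its monodromy group is $S_d$.

\subsection{Moving a Simple Branch Point}

Let $U$ be a disc containing some branch points, with the base point on its boundary. Let $H$ be the monodromy group of the cover over the complement of $U$. Let $q\notin U$ be a simple branch point with monodromy $\tau$, and let $L$ be a set of sheets.

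\begin{lemma}\label{arc}
If some $H$-conjugate of $\tau$ moves a point of $L$, then after a motion of $q$ outside $U$, the transposition $\tau$ itself moves a point of $L$. The same holds for the property of not preserving $L$. The motion depends only on the cover outside $U$.
\end{lemma}

\begin{proof}
For an arc $\eta$ from the base point to $q$ outside $U$, let $\tau_\eta$ be the associated transposition. We claim that the $\tau_\eta$ with $\eta$ embedded generate the normal closure of $\tau$ in $H$.

Suppose $\eta$ has self-crossings, and take the one nearest to $q$ along $\eta$. Obtain $\eta'$ by pushing the earlier strand along the final segment and over $q$. Obtain $\eta''$ by following $\eta$ to its first passage through the crossing and then taking the final segment. Both arcs have fewer crossings, and $\tau_\eta$ is the conjugate of $\tau_{\eta'}$ by $\tau_{\eta''}$. The claim follows by induction.

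Hence some embedded arc has the required property. Move $q$ back along this arc and out along the standard one.
\end{proof}

One consequence is that interchanging two simple branch points of a connected cover does not change its equivalence class. Indeed, by the lemma we may assume that the two transpositions have overlapping supports. Then the cube of the half twist fixes the tuple. In particular, the theorem of Gabai and Kazez, that the full simply branched covers of $E$ of given degree and genus form an irreducible family, also holds for ordered branch points.

From now on, let $\rho=\gamma_1$ be an $l$-cycle with support $L$, where $3\leq l<d$. Assume that $p_2,p_3$ are simple. If $\gamma_2$ is supported in $L$, a \emph{single refilling} replaces $(\rho,\gamma_2)$ by another $l$-cycle and transposition supported in $L$, with the same product. If $\gamma_3$ is also supported in $L$, we define a \emph{double refilling} of $(\rho,\gamma_2,\gamma_3)$ in the same way. The roles of $p_2$ and $p_3$ may be exchanged.

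For a group $H$ of permutations, write $x\sim_Hy$ if $hx\in L\Leftrightarrow hy\in L$ for all $h\in H$. This is an $H$-invariant equivalence relation. It has more than one class, since $l<d$.

\begin{lemma}\label{refill}
Two full covers that differ by a single or double refilling are equivalent.
\end{lemma}

\begin{proof}
\emph{Step 1.} Consider single refillings of $(\rho,t)$, and put $\pi=\rho t$. Then $\pi$ has two cycles $C_1,C_2$ on $L$, fixed points included. The refillings correspond to the transpositions $t$ joining $C_1$ to $C_2$. Let $H$ be the monodromy group outside a disc around $p_1,p_2$. Suppose that some $H$-conjugate of $\gamma_3$ does not preserve $L$. We show that all the refillings are then equivalent.

By Lemma \ref{arc}, we may assume that $\gamma_3$ joins a point of $C_1$, say, to a point outside $L$. Full twists conjugate $(\rho,t,\gamma_3)$ by powers of $\pi\gamma_3$, and $(\rho,t)$ by powers of $\pi$. The permutation $(\pi\gamma_3)^{|C_1|+1}$ is supported on $C_2$, where it equals $\pi^{|C_1|+1}$. Combining it with $\pi^{-|C_1|}$, we can conjugate $(\rho,t)$ by $\pi|_{C_2}$ without changing the other entries. Together with conjugation by $\pi$, this acts transitively on $C_1\times C_2$.

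\emph{Step 2.} Consider double refillings of $(\rho,t,t')$, and put $\pi=\rho tt'$. Now let $H$ be the monodromy group outside a disc around $p_1,p_2,p_3$. Call a transposition $(x\,y)$ in $L$ \emph{loose} if $x\not\sim_Hy$. In a full cover one of $t,t'$ is loose, since otherwise $\sim_H$ would be a nontrivial invariant relation for the monodromy group.

Two refillings with a loose transposition in common are equivalent. To see this, put that transposition in the last position by a half twist and apply Step 1. So it suffices to join any two loose transpositions that occur by a chain of loose transpositions, in which consecutive ones occur in a common refilling. The permutation $\pi$ has one or three cycles on $L$.

If it has one cycle, any two distinct transpositions in $L$ with a common point form a refilling in one of their two orders. The loose transpositions are the edges of a complete multipartite graph on $L$. This graph is connected, so the chain exists.

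If $\pi$ has three cycles, two transpositions form a refilling exactly when they join two different pairs of cycles. At least two of the three pairs of cycles are joined by loose transpositions. Otherwise all of $L$ would be one class of $\sim_H$. So again the chain exists.

\emph{Step 3.} Return to a single refilling, with $H$ as in Step 1. The cover is connected, so every $H$-orbit meets $L$. By Lemma \ref{arc}, we may assume that $\gamma_3$ moves a point of $L$. If it does not preserve $L$, apply Step 1. Otherwise apply Step 2.
\end{proof}

\subsection{Connectedness}

Let $O$ be an equivalence class of covers, with two simple branch points $q,q'$ different from $p_1$. Take a disc $U$ containing only the branch points $p_1,q,q'$. Take arcs $e,e'$ in $U$ from $p_1$ to $q$ and to $q'$, disjoint except at $p_1$. They determine the transpositions $\tau,\tau'$ at $q,q'$. Call an orbit of the pure braid group of these three points in $U$ a \emph{packet}.

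\begin{lemma}\label{label}
Suppose that some covers in $O$ carry an $e$-label and some carry an $e'$-label, taken from a common set, with the following properties.
\begin{enumerate}
\item[(a)] The $e$-label, or its absence, is unchanged by motions of the branch points that carry $e$ to itself. The same holds for $e'$.
\item[(b)] If a packet contains a labeled cover, then each of its covers has at least one label, and all the labels in the packet are equal.
\item[(c)] Each label that occurs is both the $e$-label and the $e'$-label of some cover.
\end{enumerate}
Then at most one label occurs.
\end{lemma}

\begin{proof}
Let $q,q'$ vary while the other branch points stay fixed. As in section 2.2, we obtain a finite cover of a blow-up of $E\times E$, possibly reducible. Any motion of the other branch points can be performed with $U$ carried rigidly along with $p_1$. Such motions preserve both labels and permute the components transitively. So (c) holds on each component $S$.

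Let $V$ and $W$ be the strict transforms of $\{q=p_1\}$ and $\{q'=p_1\}$, and let $P$ be the exceptional curve between them. All three have square $-1$. For a label $A$, let $u$ and $v$ be the indicator functions of the sheets with $e$-label $A$ and with $e'$-label $A$. Put $w=\max(u,v)$. By (a) and (b), the divisor
$$D_A=V[u]+W[v]+P[w]$$
is defined on $S$. By Lemma \ref{calc} and (c),
$$D_A^2=2\langle u,v\rangle-\|u+v-w\|^2=\langle u,v\rangle>0 .$$
For different labels, these functions have disjoint supports by (b), so $D_A\cdot D_{A'}=0$. By (H2), there cannot be two labels.
\end{proof}

\subsection{Irreducibility}

Merging two branch points can make a full cover imprimitive, so we must allow a slightly larger class of covers. With $\rho$ and $L$ as in section 3.1, call a cover \emph{good} if its monodromy group and $\Sym(L)$ together generate $S_d$. Good covers are connected. They remain good under equivalence and under refilling.

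\begin{lemma}\label{good}
One can attach to each good cover an equivalence class $\Lambda$ of full covers, so that $\Lambda$ is unchanged by equivalence and by single refillings, and a full cover gets its own class.
\end{lemma}

\begin{proof}
Consider a good cover that is not full. Its group is transitive and contains a transposition, so it has a nontrivial system of blocks. The set $L$ is not contained in a block, because the cover is good. Hence $\rho$ moves every block that meets $L$, and $L$ is a union of blocks. A transposition is supported in one block. Therefore every transposition in the monodromy group is supported in $L$ or in its complement.

Suppose $\gamma_2$ is supported in $L$. We claim that some single refilling is full. Use the notation of Step 1 of Lemma \ref{refill}. If $x\sim_Hy$ for all $x\in C_1$ and $y\in C_2$, then $L$ is one class of $\sim_H$. Both $H$ and $\Sym(L)$ would then preserve $\sim_H$, contrary to goodness. So we can refill with $t=(x\,y)$ and $x\not\sim_Hy$. A conjugate of $t$ has exactly one point in $L$, so the new cover is full by the previous paragraph. Its class is independent of the choice, by Lemma \ref{refill}.

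Now let $O$ be a class of good covers that are not full, and take $(q,q')=(p_2,p_3)$. If $\tau$ is supported in $L$, let the $e$-label be the class of a full refilling of $(\rho,\tau)$. Define the $e'$-label in the same way. Labels occur by Lemma \ref{arc}, and condition (a) of Lemma \ref{label} is clear.

For (b), note that the monodromy over $U$ preserves $L$. So each of $\tau,\tau'$ stays inside $L$ or outside $L$ throughout a packet. If exactly one is inside, the covers in the packet differ by single refillings. If both are inside, all the full covers that define the labels differ by double refillings. In either case the labels agree by Lemma \ref{refill}.

For (c), start with a cover having an $e$-label, say, and apply Lemma \ref{arc} to a disc around $e$. This moves $\tau'$ into $L$ without changing the $e$-label. So exactly one label occurs on $O$, and we call it $\Lambda$.

Two good covers related by a single refilling have a common full refilling. Hence they have the same $\Lambda$.
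\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
We use induction on $\sum(l_i-2)$. When this sum is zero, the result is the theorem of Gabai and Kazez. Otherwise we may assume $l=l_1\geq3$ and $l_2=l_3=2$.

Consider the full covers in which the monodromy at $p_1$ is an $(l-1)$-cycle $\gamma$, and which have one additional simple branch point $p_2'$. By induction they form at most one class $O$. Take $(q,q')=(p_2,p_2')$.

Suppose $\tau$ has exactly one point in the support of $\gamma$. Merging $q$ into $p_1$ along $e$ then produces an $l$-cycle. We obtain a good cover of the original type, with $q'$ as its second branch point. Let the $e$-label be its class $\Lambda$. Define the $e'$-label symmetrically. Condition (a) of Lemma \ref{label} holds.

We check (b). Throughout a packet, the cover outside $U$, the monodromy $\pi$ around $U$, and the orbits of $\langle\gamma,\tau,\tau'\rangle$ are fixed. If the packet has a label, the orbit containing the support of $\gamma$ has more than $l-1$ points. So in every cover of the packet, one of $\tau,\tau'$ has exactly one point in that support. Thus every cover is labeled.

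Each label in the packet comes from a factorization $\pi=\rho t$ into an $l$-cycle and a transposition, where $\langle\rho,t\rangle$ has the given orbits. There are three cases.
\begin{itemize}
\item The nontrivial orbits have sizes $l$ and $2$. Then $\pi$ determines $(\rho,t)$.
\item There is one nontrivial orbit, of size $l+1$. Then $\pi$ is an $(l+1)$-cycle and $t$ joins two consecutive points of it. All such factorizations are conjugate under $\pi$, so they give equivalent covers.
\item There is one nontrivial orbit, of size $l$. Then the factorizations differ by single refillings.
\end{itemize}
In each case they have the same $\Lambda$, by Lemma \ref{good}.

Finally, take any class $A$ of full covers of the original type. By Lemma \ref{arc}, it contains a cover in which $\gamma_2$ moves a point of $L$. Choose $z\in L$ so that $\gamma_2$ has exactly one point in $L\setminus\{z\}$. Factor $\rho$ into an $(l-1)$-cycle with support $L\setminus\{z\}$ and a transposition moving $z$. This gives a cover in $O$ with both labels. One of them is $A$, so both are, by (b). Hence every class $A$ occurs as a label, and (c) holds. By Lemma \ref{label}, there is at most one class.
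\end{proof}

\section{Examples}

\subsection{$g=2,\ d=2$}

There are four double covers with two branch points. We have $f=2$ if $\beta=1$, and $f=1/2$ otherwise. So $\Pi_1f=5/4$, while $\Pi_2f$ takes the values $2,1,1,1$. Hence
$$\|\Pi_2f-\Pi_1f\|^2=\frac34,\qquad\|\nabla_2f\|^2=9 .$$
Equality holds in Proposition \ref{var}, so its constant $1/12$ is optimal.

\subsection{$g=3,\ \sigma=(2^41^{d-8})$}

By \cite{EKZ}, the sum of the Lyapunov exponents of a component $Z$ is $K/12+M_Z/N_Z$. Here $K=6$. The same paper gives the value $53/28$ for the stratum $\mathcal H(1,1,1,1)$, and the value $2$ for every Teichm\"uller curve in its hyperelliptic locus. By (\ref{chen}), the hyperelliptic components have slope $9$.

\begin{proof}[Proof of Theorem \ref{sharp}]
First we find the size and slope of $Y$. The series $\sum_dN_Yq^d$ and $\sum_dM_Yq^d$ are quasimodular forms of mixed weight at most $12$ with rational coefficients, cf.\ \cite{EO}, \cite{CMZ}. So up to $O(d^6)$, each of $N_Y,M_Y$ is a rational combination of the functions
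$$d^i\sum_{r\mid d}r^{m-1},\qquad m\geq2\text{ even},\quad m+2i\leq12 .$$
The sum of such a function over $d\leq T$ is asymptotic to $\zeta(m)T^{m+i}/(m+i)$. On the other hand, by \cite{EO} and \cite[Proposition 17.1]{CMZ},
$$\sum_{d\leq T}N_Y\sim vT^9,\qquad\sum_{d\leq T}M_Y\sim\frac{39}{28}\,vT^9,$$
where $v$ is a positive rational multiple of $\pi^6$. The even zeta values are linearly independent over $\mathbb Q$. Hence the only term with $m+i\geq9$ is $(m,i)=(6,3)$. It follows that $N_Y$ has order $d^8$, that $M_Y/N_Y\to39/28$, and that $s(Y)\to468/53\neq9$.

Next we construct many hyperelliptic covers. Take a cylinder of height $1$ and circumference $d$. Divide its bottom into intervals $1,\dots,8$ of positive integer lengths, with intervals $1$ and $5$ of equal length. Place copies of them along the top in the order $8,7,6,1,4,3,2,5$, with any integer twist, and glue equal labels by translations.

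The left endpoints of the intervals are identified in the pairs $\{1,7\}$, $\{2,4\}$, $\{3,5\}$, $\{6,8\}$. So we obtain a cover of type $\sigma$. A half turn of the cylinder induces an involution, which fixes two points of the core curve and the midpoints of the six intervals other than $1$ and $5$. An involution with eight fixed points in genus $3$ is hyperelliptic.

The number of choices of lengths has order $d^6$, and there are $d$ twists. Each cover arises a bounded number of times. Thus a proportion of order at least $1/d$ of the covers lies on components of slope $9$. Since $Y^*=Y$ for prime $d$, the theorem follows.
\end{proof}

\subsection{$g=3,\ \sigma=(3^21^{d-6})$}

Some hypothesis on $\sigma$ is necessary in Theorem \ref{main}. The stratum $\mathcal H(2,2)$ has a hyperelliptic component and an odd component. By \cite{CM}, their Teichm\"uller curves have slopes $28/3$ and $44/5$ respectively. Each component contains a surface with one horizontal cylinder, cf.\ \cite{KZ}. Varying its six interval lengths and its twist gives at least a constant times $d^6$ covers in each. The quasimodularity argument above gives $N_Y=O(d^6)$. So for this type, the variance stays bounded away from zero as the prime $d$ tends to infinity.

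\end{document}
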